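\documentclass[reqno, 10pt]{amsart}
\usepackage[hmarginratio={1:1}, vmarginratio={1:1}, textheight=620pt, textwidth=410pt, heightrounded]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Extensions of the representation ring over compact Lie groups]{Extensions of the representation ring global functor over compact Lie groups and the endomorphisms of global equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Global functors, representation ring, compact Lie groups, equivariant $K$-theory}
\subjclass[2020]{19A22, 19L47, 18G15, 55P91}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RU}{\mathbf{RU}}
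\newcommand{\KU}{\mathrm{KU}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Cycop}{\mathrm{Cyc}^{\mathrm{op}}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\begin{abstract}
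We compute the self-extensions of the unitary representation ring $\RU$ in the category of global functors, with integral coefficients and over all compact Lie groups. They vanish in degrees $n\geq 2$, and over finite groups they vanish in all positive degrees. We extend Wimmer's identification of $\Ext^\ast(F,\RU_\bbQ)$ from finite groups to every global family, and we determine the injective dimension of every localization of $\RU$ over every multiplicative family. Finally, we show that the endomorphism ring of the global $K$-theory spectrum has the identity and complex conjugation as a $\bbZ$-basis, and we find all splittings of this spectrum and of its localizations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A global functor assigns an abelian group to every compact Lie group, with restrictions along all homomorphisms and transfers along subgroup inclusions. This is the structure carried by the homotopy groups of a global spectrum \cite{global}. The basic example is the unitary representation ring $\RU$, the zeroth homotopy group of the global $K$-theory spectrum $\KU$.

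The homological algebra of global functors has mostly been studied rationally and over finite groups, where it reduces to that of representations of outer automorphism groups \cite{global}, \cite{PS}, \cite{BBPSW}. In this setting Wimmer \cite[Thm.~1.2]{Wimmer} identified $\Ext^\ast(F,\RU_\bbQ)$ with a derived limit over the cyclic groups. He deduced that these groups vanish in degrees $n\geq2$, that $\RU_\bbQ$ has no self-extensions of positive degree, and that $\KU_\bbQ$ is a sum of Eilenberg-MacLane spectra. We take up the following question:

\begin{Question}
What becomes of these results for compact Lie groups, and without rationalization?
\end{Question}

A \emph{global family} $\cF$ is a non-empty class of compact Lie groups closed under isomorphisms, closed subgroups and quotients. It is \emph{multiplicative} if it is also closed under products. We write $\Ext_\cF$ for extensions of global functors defined on $\cF$, and $\fin$ and $\all$ for the families of finite groups and of all compact Lie groups. For an abelian group $D$ we set $\RU_D=\RU\otimes D$.

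Let $\bbT$ be the circle group. Let $\Cyc$ be the category of those groups in $\cF$ that are isomorphic to some $C_n\times\bbT^r$, with the homomorphisms that are surjective on $\pi_0$. Given a subring $\Lambda\subset\bbQ$, dividing $\Lambda\otimes F$ by proper transfers yields a contravariant functor $\tau F$ from $\Cyc$ to $\Lambda$-modules, cf.\ Definition \ref{def:tau}. For example, $\tau\RU_\bbQ(C_n\times\bbT^r)=\bbQ(\zeta_n)[x_1^{\pm1},\dots,x_r^{\pm1}]$.

\begin{Theorem}\label{thm:cyc}
Let $\cF$ be any global family, $\Lambda\subset\bbQ$ a subring in which the orders of the finite groups in $\cF$ are invertible, and $D$ a $\Lambda$-module. For every global functor $F$ on $\cF$, the functor $\tau$ induces isomorphisms
\[
\Ext^\ast_\cF(F,\RU_D)\cong\Ext^\ast_{\Cycop}(\tau F,\tau\RU_D).
\]
If $\cF$ is a multiplicative family of finite groups, then both sides are naturally isomorphic to
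\[
\Ext^\ast_\Lambda\Big(\colim_{n}\big(\Lambda[\zeta_n]\otimes\tau F(C_n)\big)^{(\bbZ/n)^\times},\,D\Big),
\]
where $n$ runs over the orders of the cyclic groups in $\cF$, ordered by divisibility.
\end{Theorem}

For $\cF=\fin$ and $D=\bbQ$ this is a form of Wimmer's theorem. The next result says exactly how far his vanishing statement extends when $F$ is arbitrary.

\begin{Theorem}\label{thm:dim}
Let $\cF$ be a multiplicative global family and $\Lambda\subset\bbQ$ any subring. The injective dimension of $\RU_\Lambda$ as a global functor on $\cF$ is
\begin{itemize}
\item $0$, if $\cF$ consists of finite groups and $\Lambda=\bbQ$;
\item $1$, if $\cF$ consists of finite groups whose orders are invertible in $\Lambda$, and $\Lambda\neq\bbQ$;
\item infinite in all other cases.
\end{itemize}
\end{Theorem}

So in general no vanishing range survives the removal of either hypothesis. Our main result is that for the self-extensions of $\RU$ both can be removed at once. For a prime $p$, let $E_p\subset\bbZ$ be the set of integers whose smallest prime divisor is $p$, so that $0\in E_2$. We write $D[E]$ for the finitely supported functions $E\to D$.

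\begin{Theorem}\label{thm:ext}
Let $D$ be any abelian group.
\begin{enumerate}
\item Over finite groups, $\Hom_{\fin}(\RU,\RU_D)$ is the group of $D$-valued measures on $\hZ^\times$, and
\[
\Ext^n_{\fin}(\RU,\RU_D)=0\quad\text{for all }n\geq1.
\]
\item Over all compact Lie groups,
\[
\Ext^n_{\all}(\RU,\RU_D)\cong
\begin{cases}
D\oplus D & n=0,\\
\prod_p D[E_p]\big/\bigoplus_pD[E_p] & n=1,\\
0 & n\geq2.
\end{cases}
\]
The two summands in degree $0$ correspond to the identity and to complex conjugation.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The case $D=\bbQ$ of the vanishing in (1) is contained in \cite[Cor.~1.4]{Wimmer}. The injectivity of $\RU_\bbQ$ over $\fin$ is not stated there, but it follows quickly from \cite[Thm.~1.2]{Wimmer}, whose inverse system is dual to a filtered direct system. Our proof of Theorem \ref{thm:cyc} combines Wimmer's reduction to cyclic groups with Segal's Cartan subgroups \cite{Segal}. No such reduction is available integrally. There we use a bar resolution and divided transfer operators, in an algebraic analogue of Bousfield's use of $\lambda$-rings in the $K$-theory of infinite loop spaces \cite{Bousfield}.
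\end{Remark}

We now turn to the spectrum $\KU$, regarded as a global spectrum for all compact Lie groups. It has long been known that rational $K$-theory is not a sum of Eilenberg-MacLane spectra for the circle group \cite{Haeberly}. To find the splittings that do exist, we compute all endomorphisms. Let $c\colon\KU\to\KU$ be complex conjugation and $\beta$ the Bott class.

\begin{Theorem}\label{thm:KU}
For every subring $\Lambda\subset\bbQ$, the identity and $c$ induce a global equivalence
\[
\KU_\Lambda\vee\KU_\Lambda\overset{\simeq}{\lra}F(\KU_\Lambda,\KU_\Lambda)
\]
to the function spectrum. In particular, the graded endomorphisms of $\KU_\Lambda$ form a free $\Lambda[\beta^{\pm1}]$-module with basis $1,c$.
\end{Theorem}

\begin{Corollary}\label{cor:split}
If $2$ is not invertible in $\Lambda$, then $\KU_\Lambda$ is indecomposable. Otherwise it has exactly one non-trivial splitting, namely $\KU_\Lambda\simeq K^+\vee\Sigma^2K^+$ into the eigenspectra of $c$, and both summands are indecomposable.
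\end{Corollary}

The closest earlier result is due to Linskens, Meier and Neugebauer \cite[Thm.~7.4.1]{LMN}, who show that the space of \emph{$E_\infty$-ring} endomorphisms of $\KU$ is the discrete set $\{1,c\}$. Theorem \ref{thm:KU} concerns all maps of spectra. Non-equivariantly these form an uncountable group \cite{AC}. The proof relies on Schwede's global Snaith theorem \cite{Snaith} and is independent of the algebraic part of the paper.

\subsection*{Organization}
Theorem \ref{thm:cyc} is proved in Section \ref{sec:cyc} and Theorem \ref{thm:dim} in Section \ref{sec:dim}. Section \ref{sec:flat} contains the integral calculation over finite groups. In Section \ref{sec:ext} we pass to compact Lie groups and obtain Theorem \ref{thm:ext}. Section \ref{sec:KU} treats the spectrum $\KU$.

\section{Global functors and \texorpdfstring{$\Cycop$}{Cycop}-modules}\label{sec:cyc}

We first fix notation, following \cite[Sec.~4.2]{global}. Subgroups are closed and homomorphisms are continuous. We write $G^0$ for the identity component, $W_GH$ for the Weyl group, and $\Rep(K,G)$ for the set of conjugacy classes of homomorphisms $K\to G$. The character group of an abelian group $C$ is $C^\ast$, and $x$ is the tautological character of $\bbT$.

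The objects of the Burnside category $\bbA$ are the compact Lie groups. By \cite[Thm.~4.2.6]{global}, $\bbA(G,K)$ is free abelian on the operations
\[
[L,\alpha]=\tr_L^K\circ\alpha^\ast,
\]
indexed by the $(K\times G)$-conjugacy classes of pairs of a subgroup $L\leq K$ with finite Weyl group and a homomorphism $\alpha\colon L\to G$. Transfers from subgroups with infinite Weyl group vanish. A \emph{global functor on $\cF$} is an additive functor from the full subcategory on $\cF$ to abelian groups. We write $\bbA_G$ for $\bbA(G,-)$ and for its restriction to any family. If $G\in\cF$, it is projective and $\Hom_\cF(\bbA_G,F)=F(G)$.

The Burnside ring $A(G)=\bbA(e,G)$ acts naturally on $F(G)$, compatibly with restrictions. The class $[G/H]$ acts as $\tr_H^G\res^G_H$. Thus $u\in A(G)$ defines an endomorphism of $\bbA_G$, given by
\begin{equation}\label{eq:burnside}
[L,\alpha]\longmapsto\tr_L^K\circ\,(\alpha^\ast u)\circ\alpha^\ast .
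\end{equation}

A group is \emph{topologically cyclic} if it is isomorphic to some $C_n\times\bbT^r$. A \emph{Cartan subgroup} of $G$ is a topologically cyclic subgroup with finite Weyl group. We need the following facts from \cite[\S\S1--2]{Segal}. There are finitely many conjugacy classes of Cartan subgroups. The transfers of $\RU$ are given by smooth induction, which is ordinary induction for subgroups of finite index. If $g$ topologically generates a Cartan subgroup, then $(G/H)^g$ is finite and
\begin{equation}\label{eq:character}
(\tr_H^Gy)(g)=\sum_{aH\in(G/H)^g}y(a^{-1}ga).
\end{equation}
Such elements are dense, so the Lefschetz formula gives $\tr_H^G(1)=\sum_i(-1)^i[H^i(G/H;\bbC)]$.

For the rest of this section $\cF$, $\Lambda$ and $D$ are as in Theorem \ref{thm:cyc}.

\begin{Definition}\label{def:tau}
A \emph{$\Cycop$-module} is a contravariant functor from $\Cyc$ to $\Lambda$-modules. For a global functor $F$ and $C\in\Cyc$ we set
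\[
\tau F(C)=\Lambda\otimes\Big(F(C)\Big/\sum_{H<C}\tr_H^CF(H)\Big).
\]
\end{Definition}

Only subgroups $H$ of finite index contribute. If $\alpha\colon C'\to C$ is surjective on $\pi_0$, then $\alpha^\ast\tr_H^C=\tr^{C'}_{\alpha^{-1}H}\alpha^\ast$ and $\alpha^{-1}H$ is a proper subgroup. So $\tau F$ is a $\Cycop$-module. Moreover, $\tau F(C)$ is naturally isomorphic to the summand of $\Lambda\otimes F(C)$ cut out by the idempotent
\[
e_C=\prod_{[C:H]=p\text{ prime}}\big(1-\tfrac1p[C/H]\big)\in\Lambda\otimes A(C).
\]
Hence $\tau$ is exact. The character of $e_C$ is the indicator function of the set $C^{\mathrm{gen}}$ of elements that generate $\pi_0C$.

\begin{Lemma}\label{lem:cartan}
For $G\in\cF$ there is an isomorphism
\[
\tau\bbA_G\cong\bigoplus_{(S)}\Lambda[\Cyc(-,S)/W_GS],
\]
where $S$ runs over the conjugacy classes of Cartan subgroups. In particular, $\tau\bbA_G$ is projective.
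\end{Lemma}

\begin{proof}
The basis of $\bbA(G,C)$ shows that $\tau\bbA_G(C)=\Lambda[\Rep(C,G)]$. Let $\alpha\colon C\to G$ be a homomorphism and $Z$ the centralizer of its image. We claim that the Cartan subgroups $S\supset\alpha(C)$ for which $\pi_0C\to\pi_0S$ is onto are exactly the groups $\alpha(C)U$, with $U$ a maximal torus of $Z$.

Such a torus contains the central torus $\alpha(C^0)$ of $Z$. So $S=\alpha(C)U$ is abelian, $S^0=U$, and $\pi_0C\to\pi_0S$ is onto. The connected group $N_G(S)^0$ centralizes $S$, so it lies in $Z^0$ and centralizes $U$. It therefore equals $U$, and $S$ is a Cartan subgroup. Conversely, suppose $S=\alpha(C)S^0$ is a Cartan subgroup. A torus of $Z$ containing $S^0$ centralizes $S$, so it equals $S^0$. This proves the claim.

Since the maximal tori of $Z$ are conjugate, $\coprod_{(S)}\Cyc(C,S)/W_GS\to\Rep(C,G)$ is bijective. The finite groups $W_GS$ belong to $\cF$, so their orders are invertible. Each summand is thus a retract of a representable module.
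\end{proof}

\begin{Lemma}\label{lem:RUcartan}
For $G\in\cF$, restriction induces an isomorphism $\RU_D(G)\to\prod_{(S)}\tau\RU_D(S)^{W_GS}$.
\end{Lemma}

\begin{proof}
It suffices to treat $D=\Lambda$. By the previous proof every element of $G$ lies in $S^{\mathrm{gen}}$ for some Cartan subgroup $S$, which gives injectivity.

Let $y\in e_S\RU_\Lambda(S)$ be Weyl invariant, and let $g$ be a topological generator of a Cartan subgroup $S'$. A non-zero term of \eqref{eq:character} for $(\tr_S^Gy)(g)$ has $a^{-1}ga\in S^{\mathrm{gen}}$. Then $a^{-1}S'a$ is a subgroup of $S$ which meets every component. It has finite index because its Weyl group is finite, so $a^{-1}S'a=S$. Topological generators are dense in $(S')^{\mathrm{gen}}$. Hence $\tr_S^G(y)/|W_GS|$ has component $y$ at $S$ and component $0$ at the other conjugacy classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyc}]
Resolve $F$ by sums $P_\ast$ of functors $\bbA_G$ with $G\in\cF$. By Lemma \ref{lem:cartan}, $\tau P_\ast$ is a projective resolution of $\tau F$. By Lemma \ref{lem:RUcartan}, the map $\Hom(P_\ast,\RU_D)\to\Hom(\tau P_\ast,\tau\RU_D)$ is an isomorphism. This gives the first statement.

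Now let $\cF$ be a multiplicative family of finite groups, and put $\Gamma_n=(\bbZ/n)^\times$. Evaluating characters at the generator of $C_n=\bbZ/n$ identifies $\tau\RU_D(C_n)$ with $\Lambda[\zeta_n]\otimes D$. A morphism $\tau F\to\tau\RU_D$ is then a collection of $\Gamma_n$-maps $\tau F(C_n)\to\Lambda[\zeta_n]\otimes D$ that is compatible with the projections $\bbZ/m\to\bbZ/n$. As $n$ is invertible, $\Lambda[\zeta_n]$ is a Galois extension of $\Lambda$ with group $\Gamma_n$. By Galois descent the $\Gamma_n$-maps correspond to linear maps $(\Lambda[\zeta_n]\otimes\tau F(C_n))^{\Gamma_n}\to D$. Therefore
\[
\Hom_\cF(F,\RU_D)\cong\Hom_\Lambda\big(\colim_n(\Lambda[\zeta_n]\otimes\tau F(C_n))^{\Gamma_n},D\big).
\]
The colimit is filtered since $\cF$ is multiplicative, so it is exact in $F$. Hence the exact functor $D\mapsto\RU_D$ preserves injectives. Applying it to an injective resolution of $D$ gives the second statement.
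\end{proof}

\section{The injective dimension of \texorpdfstring{$\RU_\Lambda$}{RU}}\label{sec:dim}

There are two sources of extensions of high degree: the circle group, and primes that are not inverted.

\begin{Proposition}\label{prop:circle}
If $\bbT\in\cF$, then for every $m\geq1$ there is a finitely presented global functor $F$ with $\Ext^m_\cF(F,\RU_\bbQ)\neq0$.
\end{Proposition}

\begin{proof}
Choose distinct primes $p_1,\dots,p_m$, and let $\psi_i$ be the endomorphism of $\bbA_\bbT$ induced by the $p_i$-th power map of $\bbT$. Let $F$ be the quotient of $\bbA_\bbT$ by the images of the $\psi_i-2$. We claim that the Koszul complex of these operators on $\tau\bbA_\bbT$ is a projective resolution of $\tau F$.

The value $\tau\bbA_\bbT(C)=\bbQ[C^\ast]$ is the sum of the spans of the characters of finite and of infinite order. On the first summand $\psi_1-2$ is invertible, since $\psi_1$ comes from a self-map of a finite set. Grade the second summand by $\bbN^m$, using the exponents of the largest powers of the $p_i$ that divide a character in the lattice $(C^0)^\ast$. Then $\psi_i$ raises the $i$-th degree by one and preserves the others. Considering terms of lowest first degree shows that $\psi_1-2$ is injective, and its cokernel retains the other $m-1$ gradings. The claim follows by induction.

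By Theorem \ref{thm:cyc}, $\Ext^m_\cF(F,\RU_\bbQ)$ is the quotient of $\bbQ[x^{\pm1}]$ by the span of all $x^{p_ik}-2x^k$. The linear form with $1\mapsto0$ and $x^k\mapsto2^{v_{p_1}(k)+\dots+v_{p_m}(k)}$ for $k\neq0$ shows that it is non-zero.
\end{proof}

\begin{Proposition}\label{prop:prime}
Let $\cF$ be multiplicative, and let $p$ be a prime which is not invertible in $\Lambda$. If $C_p\in\cF$, then $\RU_\Lambda$ has infinite injective dimension.
\end{Proposition}

\begin{proof}
Suppose first that $\cF$ contains a non-abelian finite $p$-group $G$. Choose a central subgroup $Z\leq[G,G]$ of order $p$. For $J\subset\{1,\dots,m\}$ let $G_J\leq G^m$ be the subgroup of tuples whose coordinates in $J$ lie in $Z$. As $Z$ is central, $\bbA_{G_J}\to\bbA_{G^m}$ is injective. Its image is spanned by the $[L,\alpha]$ with $\alpha_j(L)\subset Z$ for all $j\in J$.

The cube $J\mapsto\bbA_{G_J}(K)$ is therefore a direct sum, over the basis of $\bbA_{G^m}(K)$, of cubes that are constant on a face containing $J=\emptyset$ and zero elsewhere. So its total complex is a projective resolution of its zeroth homology $F$. Mapping it into $\RU_\Lambda$ gives the $m$-th tensor power of the complex $\RU_\Lambda(G)\to\RU_\Lambda(Z)$. The determinant $\RU(Z)\to Z^\ast\cong\bbZ/p$ is onto and vanishes on the image of $\RU(G)$. Hence $\Ext^m_\cF(F,\RU_\Lambda)$ surjects onto $\bbZ/p$.

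Suppose now that all finite $p$-groups in $\cF$ are abelian. Let $V=(\bbZ/p)^2$ and $\sigma(a,b)=(a+b,b)$. The subgroup $V^\sigma$ is a retract of $V$, so $P=\bbA_V/\bbA_{V^\sigma}$ is projective. A basis of $P(K)$ is given by the $[L,\alpha]$ with $\alpha(L)\not\subset V^\sigma$. If $\sigma$ fixed such an element, then $\alpha$ would be onto, and some $k\in N_KL$ would induce $\sigma$ on $L/\ker\alpha=V$. The finite group $\langle L,k\rangle/\ker\alpha\in\cF$ would then have a non-abelian Sylow $p$-subgroup.

So $\langle\sigma\rangle$ permutes the basis freely, and the usual periodic complex with terms $P$ is a projective resolution of $F=P/(\sigma-1)$. This gives
\[
\Ext^\ast_\cF(F,\RU_\Lambda)\cong H^\ast\big(\langle\sigma\rangle;\,\ker(\RU_\Lambda(V)\to\RU_\Lambda(V^\sigma))\big).
\]
The kernel has the augmentation ideal of $\RU_\Lambda(V/V^\sigma)$ as a direct summand, on which $\sigma$ acts trivially. Hence the cohomology is non-zero in all even degrees.
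\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
In the first two cases the upper bounds follow from Theorem \ref{thm:cyc}. Since $\bbA_e$ is torsion-free, an injective global functor has a divisible value at the trivial group. So $\RU_\Lambda$ is not injective for $\Lambda\neq\bbQ$. A family that contains an infinite group contains $\bbT$ and all $C_p$. The remaining cases are therefore covered by the two propositions.
\end{proof}

\section{A flat resolution of \texorpdfstring{$\RU$}{RU} over finite groups}\label{sec:flat}

In this section all functors are defined on finite groups. Let $\RU^\vee(H)=\Hom(\RU(H),\bbZ)$, and let $\Rep$ be the category of finite groups and conjugacy classes of homomorphisms.

\begin{Definition}
For a global functor $F$ we define the abelian groups
\[
\Phi F=\RU^\vee\otimes_{\bbA}F\qquad\text{and}\qquad\Psi F=\RU^\vee\otimes_{\Rep}F.
\]
The second uses only the restriction maps, and it maps naturally onto the first.
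\end{Definition}

Since the groups $\RU(H)$ are free of finite rank, we have
\begin{equation}\label{eq:adjunction}
\Hom_{\fin}(F,\RU_D)\cong\Hom(\Phi F,D),\qquad\Phi\bbA_H=\RU^\vee(H).
\end{equation}
In particular, $\Phi\bbA_\bbT=\colim_m\RU^\vee(C_m)$ is the ring $\Per$ of periodic functions $f\colon\bbZ\to\bbZ$, where $f(k)$ is the value on $x^k$. It is a free abelian group, because the maps in the colimit are split injective. Let $\mathfrak a\subset\Per$ be the ideal generated by the indicator functions of the sets $p\bbZ$, for $p$ prime. The aim of this section is the following calculation.

\begin{Proposition}\label{prop:tor}
The left derived functors $L_n\Phi(\RU)$ vanish for $n\geq1$. The morphism $x\colon\bbA_\bbT\to\RU$ induces an isomorphism $\Per/\mathfrak a\cong\Phi\RU$.
\end{Proposition}

A \emph{presheaf} will be a contravariant functor from $\Rep$ to sets, such as $BG=\Rep(-,G)$. The non-negative combinations of the $[L,\alpha]$ form a subcategory of $\bbA$, so it makes sense to speak of global functors with values in commutative monoids. Let $\bbP X$ be the free such functor on a presheaf $X$. Then $\bbP X(K)$ is the free commutative monoid on the conjugacy classes of pairs $(L\leq K,\ \xi\in X(L))$. Its group completion $\bbA[X]$ is the free global functor on $X$, an instance of Boltje's plus construction \cite{Boltje}.

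For finite $H$ the elements of $\bbP(BH)(K)$ are the isomorphism classes of finite $H$-free $(K,H)$-bisets. Hence
\begin{equation}\label{eq:wreath}
\bbP(BH)=\coprod_{n\geq0}B(H\wr\Sigma_n).
\end{equation}
As a monad on presheaves, $\bbP$ preserves filtered colimits. By \eqref{eq:wreath} it takes coproducts of representable presheaves to presheaves of the same kind.

Let $M=\coprod_nBU(n)$ be the monoid-valued global functor of isomorphism classes of complex representations. The bar construction $M_j=\bbP^{j+1}M$ is a simplicial monoid-valued global functor augmented over $M$. As an augmented simplicial presheaf it has an extra degeneracy. Group completion gives a complex of global functors
\[
F_\ast\lra\RU,\qquad F_j=\bbA[\bbP^jM].
\]

We call a global functor \emph{flat} if tensoring with it over $\bbA$ is exact. By Lazard's theorem this is equivalent to being a filtered colimit of finitely generated projectives. We will twice use the following theorem of Dress, see \cite[Sec.~5.4]{Benson}. Let $G$ be finite and $p$ a prime. Let $\mathcal H$ be a set of subgroups, closed under conjugation and passage to subgroups, which contains $H$ whenever it contains $O^p(H)$. Then there is an idempotent in $A(G)_{(p)}$ with marks $1$ on $\mathcal H$ and $0$ elsewhere. It is a linear combination of the $[G/H]$ with $H\in\mathcal H$.

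\begin{Lemma}\label{lem:flat}
The global functors $F_j$ are flat.
\end{Lemma}

\begin{proof}
It suffices to prove this after localizing at a prime $p$. The bar complex computing $\Tor^{\bbA}$ is the filtered union of the bar complexes for the families of $\Pi$-groups, where $\Pi$ runs over the finite sets of primes containing $p$. So we may also restrict to $\Pi$-groups.

Choose a prime $\ell\notin\Pi$. On $\Pi$-groups, Brauer characters identify the presheaf $M$ with $\colim_r\coprod_nB\mathrm{GL}_n(\mathbb F_{\ell^r})$. The monad $\bbP$ commutes with restriction to $\Pi$-groups. Hence the restriction of $F_j$ is a filtered colimit of sums of functors $\bbA_G$, where $G$ is finite but need not be a $\Pi$-group.

Let $u\in A(G)_{(p)}$ be the idempotent for the set of $\Pi$-subgroups. By \eqref{eq:burnside} it acts as the identity on the restriction of $(\bbA_G)_{(p)}$. This endomorphism factors through a sum of functors $(\bbA_H)_{(p)}$ for $\Pi$-groups $H$. So the restriction of $(\bbA_G)_{(p)}$ is a retract of such a sum, and thus flat.
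\end{proof}

For a presheaf $X$ we set $h(X)=\Psi\bbZ[X]=\Phi\bbA[X]$. This functor preserves colimits and has $h(BH)=\RU^\vee(H)$. It takes finite products to tensor products, since it does so on representables. If $N$ is a presheaf of commutative monoids, then $h(N)$ is a commutative ring, augmented by the map $N\to\ast$. Let $Qh(N)$ denote the augmentation ideal modulo its square. Applying $\Psi$ to the presentation $\bbZ[N\times N]\to\bbZ[N]\to N^{\mathrm{gp}}\to0$ of the group completion gives
\begin{equation}\label{eq:indec}
Qh(N)\cong\Psi(N^{\mathrm{gp}}).
\end{equation}

\begin{Lemma}\label{lem:poly}
The inclusion $B\bbT\subset M$ induces an isomorphism $\Sym(\Per)\cong h(M)$. The rings $h(M)$ and $h(M_j)$ are polynomial rings over $\bbZ$.
\end{Lemma}

\begin{proof}
Character theory identifies $\RU^\vee(H)\otimes\bbC$ with $\bbC[\Rep(\hZ,H)]$, the class $[g]$ being evaluation at $g$. So for every presheaf $F$ of abelian groups,
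\begin{equation}\label{eq:complex}
\Psi F\otimes\bbC\cong F(\hZ)\otimes\bbC,\qquad\text{where }F(\hZ)=\colim_mF(\bbZ/m).
\end{equation}
Unitary matrices are classified by their eigenvalues, so $\Sym^n(\Per)\to h(BU(n))$ is a rational isomorphism. Its target is a summand of $\Phi F_0$ and hence torsion-free by Lemma \ref{lem:flat}.

Compose this map with the evaluation $h(BU(n))\to\Hom(\RU(U(n)),\bbZ)$. On the subgroup $\Sym^n(\RU^\vee(C_m))$ the composite is dual to
\[
\RU(U(n))=(\bbZ[x^{\pm1}]^{\otimes n})^{\Sigma_n}\lra(\RU(C_m)^{\otimes n})^{\Sigma_n},
\]
which is split surjective. So an element of $\Sym^n(\Per)$ that becomes divisible by an integer in $h(BU(n))$ is itself divisible by that integer. This proves the first statement.

For the second, identify $\RU^\vee(H)$ with $\RU(H)$ by the pairing $\dim(V\otimes W)^H$. A homomorphism $f\colon H\to H'$ then acts by $f_!V=\bbC H'\otimes_HV$. By \eqref{eq:wreath}, $h(\bbP BH)$ is the ring $\bigoplus_n\RU(H\wr\Sigma_n)$ with the induction product. It is polynomial on the classes $\sigma_n(V)=V^{\otimes n}$, for $n\geq1$ and $V$ irreducible \cite[Ch.~I, App.~B]{Macdonald}. The series $\sum_n\sigma_n(V)z^n$ turns sums into products, and it is natural in $H$ because $(f\wr\Sigma_n)_!V^{\otimes n}\cong(f_!V)^{\otimes n}$.

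Let $\mathcal W$ be the left adjoint of the functor $R\mapsto1+zR[[z]]$ from commutative rings to abelian groups. It takes free abelian groups to polynomial rings. We have just obtained a natural isomorphism $\mathcal W(h(X))\cong h(\bbP X)$ for representable $X$. Both sides take colimits of presheaves to colimits of commutative rings, so it extends to all $X$. Induction on $j$ now shows that $h(M_j)$ is polynomial.
\end{proof}

\begin{Lemma}\label{lem:resolution}
The complexes $F_\ast\to\RU$ and $\Psi F_\ast\to\Psi\RU$ are resolutions, and $\Psi\RU\cong\Per$.
\end{Lemma}

\begin{proof}
Let $R_\ast\to R$ be a simplicial resolution of an augmented commutative ring by polynomial rings. Then $QR_\ast$ computes the Andr\'e--Quillen homology of $R$ with coefficients in $\bbZ$. If $R$ is itself polynomial, $QR_\ast\to QR$ is therefore a resolution \cite{Quillen}.

We apply this first to the monoid rings $\bbZ[M_\ast(K)]\to\bbZ[M(K)]$, which are polynomial because the monoids are free. We then apply it to $h(M_\ast)\to h(M)$. Both are resolutions because of the extra degeneracy. The claims follow from \eqref{eq:indec} and Lemma \ref{lem:poly}.
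\end{proof}

It remains to recover $\Phi$ from $\Psi$. For a global functor $F$, transfer along the embedding $n\colon\hZ\to\hZ$ defines an operator $t_n$ on $F(\hZ)$, and $t_mt_n=t_{mn}$. Let $\Theta=\bbZ[\theta_2,\theta_3,\theta_5,\dots]$ be the polynomial ring with one variable for each prime. It acts on $\Psi F\otimes\bbC$ through $\theta_n=t_n/n$, and on $\bbZ$ through $\theta_p=0$.

\begin{Lemma}\label{lem:theta}
This action comes from a natural action of $\Theta$ on $\Psi F$. If $F$ is flat, then $\Psi F$ is a flat $\Theta$-module and $\bbZ\otimes_\Theta\Psi F\cong\Phi F$.
\end{Lemma}

\begin{proof}
We begin with $F=\bbA_H$. Let $d\colon h(\bbP BH)\to\Psi\bbA_H$ be induced by group completion. By \eqref{eq:indec}, the elements $d\sigma_n(V)$ with $V$ irreducible form a basis of $\Psi\bbA_H$. So this group embeds in $\bbA_H(\hZ)\otimes\bbC$, where we now compute. There $V$ corresponds to the average of $\chi_V(g)[g]$ over $g\in H$.

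For $w\in H\wr\Sigma_n$, let $w_\gamma\in H$ be the cycle product along a cycle $\gamma$ of the underlying permutation. Then
\[
d[w]=\sum_\gamma t_{|\gamma|}[w_\gamma]\qquad\text{and}\qquad\chi_{V^{\otimes n}}(w)=\prod_\gamma\chi_V(w_\gamma).
\]
The element $d\sigma_n(V)$ is the average over $w$ of the product of these two expressions. For a fixed permutation the $w_\gamma$ are independent and uniformly distributed. If $V$ is non-trivial, $\chi_V$ has average $0$, so only the $n$-cycles contribute. The average number of $j$-cycles of a permutation is $1/j$ for $j\leq n$. Hence
\[
d\sigma_n(V)=\theta_nV\quad(V\neq1),\qquad d\sigma_n(1)=(\theta_1+\dots+\theta_n)1.
\]
So the $\theta_nV$ form a basis of $\Psi\bbA_H$. The operators $\theta_n$ preserve this lattice, and $\Psi\bbA_H=\Theta\otimes\RU^\vee(H)$.

The map $\Psi\bbA_H\to\Phi\bbA_H$ is the identity on $\RU^\vee(H)$. It kills $\theta_nV$ for $n>1$, since a character induced from a proper subgroup of a cyclic group vanishes on the generators. This proves the lemma for $\bbA_H$. The action is natural for all morphisms $\bbA_H\to\bbA_{H'}$, because it is so after complexification. As $\Psi$ and $\Phi$ preserve colimits, the general statements follow.
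\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tor}]
By Lemmas \ref{lem:flat}, \ref{lem:resolution} and \ref{lem:theta},
\[
L_\ast\Phi(\RU)\cong H_\ast(\Phi F_\ast)\cong H_\ast(\bbZ\otimes_\Theta\Psi F_\ast)\cong\Tor_\ast^\Theta(\bbZ,\Per).
\]
Under \eqref{eq:complex}, the character of $\hZ$ with value $\zeta$ at $1$ corresponds to the function $k\mapsto\zeta^k$. The operator $t_n$ sends it to the sum of the characters given by the $n$-th roots of $\zeta$. It follows that $(\theta_nf)(k)$ equals $f(k/n)$ if $n\mid k$, and $0$ otherwise.

The quotient of $\Per$ by $\theta_{p_1},\dots,\theta_{p_r}$ thus consists of the periodic functions on the integers prime to $p_1\cdots p_r$. For any further prime $q$ the operator $\theta_q$ is injective on it. So all finite Koszul complexes are exact in positive degrees. Passing to their colimit, the higher $\Tor$-groups vanish and $\Tor_0=\Per/\mathfrak a$.
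\end{proof}

\section{Computation of \texorpdfstring{$\Ext$}{Ext}-groups}\label{sec:ext}

Let $\cZ$ be the global family of compact Lie groups with central identity component. A subgroup of $K\in\cZ$ has finite Weyl group if and only if it contains $K^0$. In particular $A(K)=A(\pi_0K)$. We first show that extensions by $\RU_D$ can be computed on $\cZ$. In degree $0$ this is closely related to the detection theorems of Oliver \cite{Oliver}.

\begin{Proposition}\label{prop:central}
For every global functor $F$ and abelian group $D$, restriction induces isomorphisms $\Ext^\ast_{\all}(F,\RU_D)\cong\Ext^\ast_\cZ(F,\RU_D)$.
\end{Proposition}

The proof uses a special injective resolution. Let $J(G)$ be the kernel of $A(G)\to\RU(G)$.

\begin{Lemma}\label{lem:injres}
Over $\cZ$, the functor $\RU_D$ has an injective resolution $I^\ast$ such that $1+J(G)$ acts invertibly on $\Hom_\cZ(\bbA_G,I^\ast)$ for every compact Lie group $G$.
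\end{Lemma}

\begin{proof}
Call $K\in\cZ$ \emph{$p$-hyperelementary} if $O^p(\pi_0K)$ is cyclic. For such $K$ let $I_{K,p}$ be the injective global functor representing $F\mapsto\Hom(F(K)_{(p)},\bbQ/\bbZ)$.

Let $u\in1+J(G)$ and $[L,\alpha]\in\bbA(G,K)$. The element $\alpha^\ast u\in A(\pi_0L)$ has mark $1$ on all cyclic subgroups. Since $\pi_0L$ has a cyclic normal subgroup of $p$-power index, the coefficient of $[L/L]$ in $\alpha^\ast u$ is congruent to $1$ modulo $p$. By \eqref{eq:burnside}, the action of $u$ on $\bbA(G,K)_{(p)}$ is triangular with respect to the index of $L$, with units on the diagonal. So $u$ acts invertibly on $\Hom_\cZ(\bbA_G,I_{K,p})$, and it suffices to resolve $\RU_D$ by products of the $I_{K,p}$.

Consider the class of global functors $F$ on $\cZ$ for which $1+J(G)$ acts invertibly on $F(G)$ for all $G\in\cZ$. It contains $\RU_D$ and the $I_{K,p}$, and it is closed under products and cokernels. We need only show that each such $F$ embeds in a product of the $I_{K,p}$.

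Let $0\neq y\in F(G)$. The annihilator of $y$ does not meet $1+J(G)$, so some maximal ideal $\mathfrak m\subset A(G)$ contains both it and $J(G)$. Let $p$ be the residue characteristic. Clearing denominators in Dress's idempotent gives a combination $v$ of classes $[G/K]$ with $K$ $p$-hyperelementary, which is congruent modulo $J(G)$ to an integer prime to $p$. No multiple of $v$ by an integer prime to $p$ lies in $\mathfrak m$, so $vy\neq0$ in $F(G)_{(p)}$. Hence $y$ has non-zero restriction to one of the groups $F(K)_{(p)}$ and is detected by a map to $I_{K,p}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:central}]
Consider the complex of global functors on all compact Lie groups
\[
Y(G)=\big(\RU_D(G)\to\Hom_\cZ(\bbA_G,I^0)\to\Hom_\cZ(\bbA_G,I^1)\to\cdots\big).
\]
It suffices to show that every $Y(G)$ is exact. A projective resolution of $F$ then restricts to a $\Hom_\cZ(-,\RU_D)$-acyclic resolution with the same maps to $\RU_D$.

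\emph{Step 1: reduction to groups whose identity component is a torus.}
Let $N$ be the normalizer of a maximal torus of $G$. The space $G/N$ is rationally acyclic, so $[G/N]\in1+J(G)$. By Lemma \ref{lem:injres} this class acts invertibly on $Y(G)$, and its action factors through $Y(N)$.

So we may assume that $S=G^0$ is a torus. We argue by induction on the order of $\pi=\pi_0G$. If $\pi$ is trivial, then $G\in\cZ$ and $Y(G)$ is exact. In general, write $G_\rho$ for the preimage of $\rho\leq\pi$. The assignment $\pi/\rho\mapsto\bbA_{G_\rho}$ extends to a functor $P$ on finite $\pi$-sets that takes disjoint unions to sums. Put $U=\coprod_{\rho\neq\pi}\pi/\rho$ and form the \v Cech complex
\[
P_\ast=\big(P(\mathrm{pt})\leftarrow P(U)\leftarrow P(U\times U)\leftarrow\cdots\big).
\]
In positive degrees only proper subgroups $\rho$ occur, and for these $Y(G_\rho)$ is exact by induction. Hence $Y(G)$ is exact if
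\begin{equation}\label{eq:goal}
\Hom_{\all}(P_\ast,\RU_D)\lra R\Hom_\cZ(P_\ast,\RU_D)
\end{equation}
is a quasi-isomorphism.

\emph{Step 2: approximation by groups in $\cZ$.}
Let $Z=(S^\pi)^0$, and choose a finite subgroup $H\leq G$ that meets every component. Let $n$ run over the factorials divisible by $|H|$, and put
\[
S_n=Z\cdot S[n],\qquad G^{(n)}=S_nH,
\]
where $S[n]$ is the $n$-torsion. Then $G^{(n)}\in\cZ$ and $G^{(n)}/S_n=\pi$. Define $P^{(n)}_\ast$ like $P_\ast$, with $G^{(n)}$ in place of $G$. We claim that $\colim_nP_\ast^{(n)}\to P_\ast$ is a quasi-isomorphism on $\cZ$.

For $K\in\cZ$ and a finite $\pi$-set $X$ we have
\[
P(X)(K)=\bigoplus_{[L,\alpha]}\bbZ\big[X^{\alpha(L)}/\mathrm{Stab}(L,\alpha)\big],
\]
where the sum is over the basis of $\bbA(G,K)$ and the stabilizer is taken in $K\times G$. Since $L^0$ is central in $K$, both $\alpha(L)$ and the stabilizer centralize $\alpha(L^0)$. If $\alpha(L^0)\not\subset Z$, they act through a common proper subgroup of $\pi$. This subgroup fixes a point of $U$, so the corresponding summand of $P_\ast(K)$ is contractible.

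The other summands make up $\colim_nP^{(n)}_\ast(K)$. To see this, put $S_\infty=\bigcup_nS_n$. Then $V=S/S_\infty$ is a $\bbQ$-vector space and $G/S_\infty=V\rtimes\pi$, with complement $\bigcup_nG^{(n)}/S_\infty$. If $\alpha(L^0)\subset Z$, then $H^1(\pi_0L;V)=0$ shows that $\alpha$ is $S$-conjugate to a homomorphism into some $G^{(n)}$. Suppose that two homomorphisms into $G^{(n)}$ are conjugate by $s\in S$. Then the image of $s$ lies in $V^L$. The map $S^L\to V^L$ is onto, because every invariant of $V$ is a norm. So the two are conjugate by an element of $S_\infty$. As $G_\rho=S\cdot G^{(n)}_\rho$, the claim follows.

\emph{Step 3: comparison of representation rings.}
The $P^{(n)}_\ast$ are complexes of projectives over $\cZ$. By Step 2 and the Milnor sequence, \eqref{eq:goal} is a quasi-isomorphism if the restriction maps
\[
H^\ast\Hom_{\all}(P_\ast,\RU_D)\lra\big\{H^\ast\Hom_\cZ(P^{(n)}_\ast,\RU_D)\big\}_n
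\]
form a pro-isomorphism. Now $\Hom_{\all}(P(X),\RU_D)=K_G(X)\otimes D$, where $K_G(X)$ is the Grothendieck group of $G$-vector bundles on $X$. The action of $S$ on the fibers decomposes this group according to the $\pi$-orbits of weights $w\in S^\ast$. The summand for the orbit of $w$ depends only on the restriction of $X$ to the stabilizer of $w$. If $w$ is not fixed, it therefore contributes a contractible complex. The same holds for $G^{(n)}$ and the weights in $S_n^\ast$. So we may pass on both sides to the subcomplexes of fixed weights.

Let $\Gamma=(S/Z)^\ast$. Then $\Gamma^\pi=0$ and $S_n^\ast=S^\ast/n\Gamma$, which gives exact sequences
\[
0\lra(S^\ast)^\pi\lra(S_n^\ast)^\pi\lra H^1(\pi;\Gamma).
\]
Restriction from $S_{n'}$ to $S_n$ induces multiplication by $n'/n$ on the last group. If $|\pi|$ divides $n'/n$, it thus maps $(S_{n'}^\ast)^\pi$ into $(S^\ast)^\pi$. For $w\in(S^\ast)^\pi$, restriction from $G$ to $G^{(n)}$ is an equivalence on bundles of weight $w$, because $G=S\cdot G^{(n)}$ and $S\cap G^{(n)}=S_n$. Hence the map of subcomplexes of fixed weights is injective with pro-zero cokernel, as required.
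\end{proof}

Over $\cZ$ we can use the calculation of the previous section. We let $\Per$ act on $D[\bbZ]$ by pointwise multiplication.

\begin{Proposition}\label{prop:per}
There are isomorphisms $\Ext^\ast_\cZ(\RU,\RU_D)\cong\Ext^\ast_{\Per}(\Per/\mathfrak a,D[\bbZ])$.
\end{Proposition}

\begin{proof}
Let $\bbA'$ be the category of groups $G\in\cZ$ with a given identification $G^0=\bbT$. Its morphisms are the linear combinations of those $[L,\alpha]$ for which $\alpha$ is the identity on $\bbT$. They preserve the decomposition $\RU(G)=\bigoplus_k\RU(G)_k$ by the weight of $\bbT$. Resolve the $\bbA'$-module $\RU(-)_1$ by a complex $P'_\ast$ of sums of representables, where one summand of $P'_0$ corresponds to $x\in\RU(\bbT)_1$. Replacing each $\bbA'(G,-)$ by $\bbA_G$ gives a complex $P_\ast\to\RU$ of projective global functors on $\cZ$.

For $K\in\cZ$ and a character $w$ of $K^0$, let $K_w\in\bbA'$ be the quotient of $K\times\bbT$ by $\{(s,w(s)^{-1})\mid s\in K^0\}$. Restriction along the maps $K\to K_w$ gives isomorphisms
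\[
\bigoplus_w\bbA'(G,K_w)\cong\bbA(G,K),\qquad\bigoplus_w\RU(K_w)_1\cong\RU(K),
\]
as one sees by sorting the $[L,\alpha]$ and the irreducible representations by their restrictions to $K^0$. So $P_\ast$ is a projective resolution of $\RU$ over $\cZ$.

Let $G\in\bbA'$, and choose a homomorphism $\chi\colon G\to\bbT$ of weight $m>0$. The finite groups $G_n=\ker\chi^n$ contain all finite subgroups of $G$ between them, and $G=\bbT\cdot G_n$. Hence $\bbA_G=\colim_n\bbA_{G_n}$ on finite groups, and this functor is flat. Moreover $\RU(G_n)=\RU(G)/(\chi^n-1)$. So $\Phi\bbA_G$ is the group of linear forms $\lambda$ on $\RU(G)$ that are invariant under some positive power of $\chi$.

Let $f\in\Per$ act on such a form by multiplying its values in weight $k$ by $f(k)$. This action is natural on $\bbA'$. If $1_k$ is the indicator function of $k+m\bbZ$, then
\[
\Phi\bbA_G\cong\bigoplus_{k=0}^{m-1}1_k\Per\otimes\Hom(\RU(G)_k,\bbZ).
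\]
So $\Phi\bbA_G$ is a projective $\Per$-module, and the natural map
\[
\RU_D(G)\lra\Hom_{\Per}(\Phi\bbA_G,D[\bbZ]),\qquad y\longmapsto\big(\lambda\mapsto(\lambda(y_k))_{k\in\bbZ}\big)
\]
is an isomorphism. It follows that $\Hom_\cZ(P_\ast,\RU_D)\cong\Hom_{\Per}(\Phi P_\ast,D[\bbZ])$.

On finite groups $P_\ast$ is a flat resolution of $\RU$. By Proposition \ref{prop:tor}, $\Phi P_\ast$ is exact in positive degrees, and the summand $\Phi\bbA_\bbT=\Per$ of $\Phi P_0$ maps onto the zeroth homology with kernel $\mathfrak a$. Thus $\Phi P_\ast$ is a projective resolution of the $\Per$-module $\Per/\mathfrak a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
(1) The ring $\Per$ consists of the locally constant functions on $\hZ$. By compactness, $\Per/\mathfrak a$ is the group of locally constant functions on $\hZ^\times$. It is free abelian, being a sequential colimit of free abelian groups along split injections. By Proposition \ref{prop:tor}, $\Phi$ takes a projective resolution of $\RU$ to a free resolution of this group. Now \eqref{eq:adjunction} gives the claim.

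(2) Let $\epsilon_p\in\Per$ be the indicator function of $E_p$. These are orthogonal idempotents, and the sum of the $\epsilon_q$ with $q\leq p$ is the indicator function of $\bigcup_{q\leq p}q\bbZ$. So there is a projective resolution
\[
0\lra\bigoplus_p\epsilon_p\Per\lra\Per\lra\Per/\mathfrak a\lra0.
\]
By Propositions \ref{prop:central} and \ref{prop:per}, $\Ext^\ast_{\all}(\RU,\RU_D)$ is the cohomology of the two-term complex $D[\bbZ]\to\prod_pD[E_p]$. The sets $E_p$ partition $\bbZ\setminus\{\pm1\}$, which gives the stated groups. In degree $0$ the identification sends a morphism to its value on $x$. So the identity and conjugation correspond to $1$ and $-1$.
\end{proof}

\section{The endomorphisms of global \texorpdfstring{$K$}{K}-theory}\label{sec:KU}

We work in the closed symmetric monoidal $\infty$-category of global spectra. The spectrum $\Sigma^\infty_+B_{\mathrm{gl}}G$ represents $\pi_0^G$, and $B_{\mathrm{gl}}$ preserves products \cite{global}. So for $B=\Sigma^\infty_+B_{\mathrm{gl}}\bbT$ we have
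\begin{equation}\label{eq:shift}
\pi_\ast^GF(B,X)=\pi_\ast^{G\times\bbT}X.
\end{equation}
In particular, $F(B,-)$ preserves sums.

We use the following results of \cite{Snaith}. The global space $B_{\mathrm{gl}}\bbT$ has a model $\mathbf P$ which is a commutative monoid. There is a morphism of commutative global ring spectra $\eta\colon S=\Sigma^\infty_+\mathbf P\to\KU$ that sends the tautological class $u\in\pi_0^\bbT S$ to $x$. For every compact Lie group $G$, extension of scalars along $\eta$ localizes the $RO(G)$-graded homotopy groups of an $S$-module at certain pre-Bott classes, which are invertible in $\KU$ \cite[Thm.~B(ii)]{Snaith}. Applied to $\KU$ itself, this gives
\begin{equation}\label{eq:epi}
\KU\wedge_S\KU\simeq\KU.
\end{equation}
Conjugation $c$ is an involution of the commutative global ring spectrum $\KU$, with $c(x)=x^{-1}$ and $c(\beta)=-\beta$.

Put $R=\KU\wedge S$ and $L=\KU\wedge\KU$. Then $L$ is an $R$-algebra via $\eta$, and $L\wedge_RL\simeq L$ by \eqref{eq:epi}. For $k\geq0$ let $\eta_k\colon S\to\KU$ be the composite of $\eta$ with the $k$-th power map of $\mathbf P$, and for $k<0$ let $\eta_k=c\,\eta_{-k}$. These are morphisms of commutative rings with $\eta_k(u)=x^k$. Let $\epsilon_k\colon R\to\KU$ be their $\KU$-linear extensions.

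\begin{Lemma}\label{lem:b}
There is a class $b\in\pi_0^\bbT R$ which becomes a unit in $\pi_0^\bbT L$ and satisfies $\epsilon_k(b)=(1-x^k)/(1-x)$ for all $k\in\bbZ$.
\end{Lemma}

\begin{proof}
Let $\nu$ be the tautological representation of $\bbT$, and consider the cofiber sequence $\bbT_+\to S^0\overset{a}{\to}S^\nu$. The class $1-u$ restricts to zero on the trivial group, so $1-u=a\gamma$ for some $\gamma\in\pi^\bbT_\nu S$. By Bott periodicity, $\pi_\nu^\bbT\KU$ is free over $\bbZ[x^{\pm1}]$ on an invertible class, and multiplication by $a$ maps it isomorphically onto the ideal $(1-x)$. Hence $\eta(\gamma)$ is invertible.

Set $b=\eta(\gamma)^{-1}\wedge\gamma$. Its image in $\pi_0^\bbT L$ is a unit. Multiplying the relation $\epsilon_k(b)\,\eta(\gamma)=\eta_k(\gamma)$ by $a$ gives $\epsilon_k(b)(1-x)=1-x^k$.
\end{proof}

Write $E=\KU_\Lambda$, and let $E(k)$ be the $R$-module obtained from $E$ by restriction along $\epsilon_k$.

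\begin{Lemma}\label{lem:vanish}
The $R$-module $N=\bigvee_{k\neq\pm1}E(k)$ satisfies $F_R(L,N)\simeq0$.
\end{Lemma}

\begin{proof}
Through the diagonal of $B$, the ring $\pi_0^\bbT R=[B,R]$ acts on the $R$-module $R\wedge B$. Let $Q$ be the fiber of the endomorphism given by $b$. Since $b$ becomes a unit in $L$, we have $L\wedge_RQ\simeq0$. For an $R$-module $X$, the module $F_R(Q,X)$ is the cofiber of multiplication by $b$ on $F(B,X)$. In particular, $F_R(Q,-)$ preserves sums.

For $X=E(k)$, this cofiber is restricted along $\epsilon_k$ from the $\KU$-module $F(B,E)/\epsilon_k(b)$. By \eqref{eq:shift} we have $\pi_\ast^GF(B,E)=(\pi_\ast^GE)[x^{\pm1}]$, and each power of $x$ defines a $\KU$-linear map $E\to F(B,E)$. If $|k|\geq2$, then $\epsilon_k(b)$ is a unit times $1+x+\dots+x^{|k|-1}$. So the classes $1,x,\dots,x^{|k|-2}$ identify the cofiber with a sum of $|k|-1\geq1$ copies of $E$. If $k=0$, then $\epsilon_k(b)=0$, and the cofiber has $F(B,E)$, hence $E$, as a retract.

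Thus $N$ is a retract of $F_R(Q,N)$ as an $R$-module. So $F_R(L,N)$ is a retract of $F_R(L\wedge_RQ,N)\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KU}]
The identity of $E$ is adjoint to $R$-linear maps $E(k)\to F_{\KU}(R,E)=F(S,E)$. On homotopy groups these are the inclusions of the summands $(\pi_\ast^GE)x^k$ of $\pi_\ast^{G\times\bbT}E$. Hence
\[
F_{\KU}(R,E)\simeq E(1)\vee E(-1)\vee N
\]
as $R$-modules. The maps $\epsilon_{\pm1}$ factor through $L$. Since $L\wedge_RL\simeq L$, it follows that $F_R(L,E(\pm1))\simeq E(\pm1)$. Together with Lemma \ref{lem:vanish}, this shows that restriction along $\eta$ identifies
\[
F(\KU,E)\simeq F_{\KU}(L,E)\simeq F_R(L,F_{\KU}(R,E))
\]
with the summand $E(1)\vee E(-1)$ of $F(S,E)$. The two maps $E\to F(\KU,E)$ given by $1$ and $c$ restrict to the inclusions of $E(1)$ and $E(-1)$. Finally, $F(\KU_\Lambda,E)\simeq F(\KU,E)$ because $E$ is $\Lambda$-local.
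\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
The endomorphism ring of $\KU_\Lambda$ is $\Lambda[c]/(c^2-1)$. Its only idempotents are $0$, $1$ and, if $2$ is invertible, $(1\pm c)/2$. The images $K^\pm$ of the last two have endomorphism ring $\Lambda$, so they are indecomposable. Since $c(\beta)=-\beta$, multiplication by $\beta$ gives an equivalence $\Sigma^2K^+\simeq K^-$.
\end{proof}

\end{document}
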